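\documentclass[12pt]{amsart}

\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand{\vv}{\mathbf{v}}
\newcommand\MU{MU_\vv(2)}
\newcommand\uvsl{U_\vv(\mathfrak{sl}_2)}
\newcommand\be{\bar e}
\newcommand\bff{\bar f}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The structure of mirabolic quantum $\mathfrak{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirabolic quantum $\mathfrak{sl}_2$ is an algebra generated by $U=\uvsl$ and one idempotent. Rosso classified its finite dimensional simple modules and proved that all its finite dimensional modules are semisimple. We give a short proof of both results by showing that the algebra is isomorphic to $U\times U\times M_2(U)$. The isomorphism is explicit, and it comes from a pair of cubic identities between the off-diagonal parts of the Chevalley generators.
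\end{abstract}

\subjclass[2020]{Primary 17B37; Secondary 20G43, 17B10}
\keywords{mirabolic quantum group, semisimplicity, matrix units, Morita equivalence.}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Convolution on pairs of partial flags over a finite field produces the quantum Schur algebras and, in the limit, $U_\vv(\mathfrak{sl}_n)$. This is the construction of Beilinson, Lusztig and MacPherson (\cite{BLM}). Rosso (\cite{R}) added a vector to the pair of flags. For two-step flags he was led to an algebra $\MU$, generated by $U=\uvsl$ and an idempotent $\ell$. His main result is that the finite dimensional simple $\MU$-modules form three explicit families, and that every finite dimensional module is a direct sum of them (\cite[Theorems~5.8 and~5.13]{R}). It has since been used, for example, to find a presentation of the mirabolic quantum Schur algebras (\cite{CC}).

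We know of two proofs. In \cite{R} the third family is given by formulas, on which the relations are then checked. The classification is a case analysis of highest weight vectors, with several inductions. Semisimplicity is deduced from a mirabolic Casimir element, whose centrality is a long computation in a PBW basis. More recently, Goyal and Rosso (\cite{GR}) extended the result to mirabolic quantum $\mathfrak{sl}_n$. They show that this is a comodule algebra over $U_\vv(\mathfrak{sl}_n)$, which lets them construct the simple modules as tensor products. To prove the classification and semisimplicity, they introduce the depth of a module and analyze modules of Verma type.

\subsection{}
Here we obtain both statements at once from an isomorphism of algebras
\begin{equation}\label{eq:intro}
\MU\simeq U\times U\times M_2(U).
\end{equation}
The idea is to write the generators $e$ and $f$ as $2\times2$ block matrices with respect to $\ell$. Each has a single off-diagonal block, and after a normalization these two blocks turn out to be matrix units. A rescaling of the diagonal blocks then gives a copy of $U$ that commutes with them.

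The proof of \eqref{eq:intro} uses only the defining relations. No highest weight theory, PBW basis, Verma module or Casimir element for $\MU$ is needed. To deduce Rosso's result we quote only the textbook description of the finite dimensional $U$-modules, which is the special case $\ell=0$.

Several ingredients have precedents. The triangular shape of $e$ and $f$ is noted in \cite[Remark~5.2]{R}. The map that realizes \eqref{eq:intro} is, up to the order of the tensor factors, the coaction of \cite[Proposition~2.7]{GR} followed by the action on the three exterior powers of the vector representation. What is new, as far as we know, is that this map is bijective, together with the identities of Lemma~\ref{lem:key} from which this follows. Splitting off a matrix algebra as a tensor factor is a classical device, and similar changes of generators are used to decouple cross products with quantum groups (see \cite{F}). For the mirabolic Hecke algebra, an analogous reduction to ordinary Hecke algebras is given in \cite[Theorem~3.14]{CLWY}.

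\subsection{}
In Section~\ref{sec:def} we recall the definition of $\MU$ and put its relations in block form. In Section~\ref{sec:structure} we prove \eqref{eq:intro}. The classification and the semisimplicity are read off in Section~\ref{sec:reps}, where we also recover Rosso's formulas for the simple modules. We do not treat $\mathfrak{sl}_n$ for $n>2$. In view of \cite{GR}, it is natural to ask whether in that case the algebra is a product of matrix algebras of sizes $\binom nr$, $0\leq r\leq n$, over $U_\vv(\mathfrak{sl}_n)$.

\subsection*{Notation}
Algebras are unital. Algebras, modules and tensor products are over $\C(\vv)$, with $\vv$ an indeterminate. We write $[m]=(\vv^m-\vv^{-m})/(\vv-\vv^{-1})$ and $[a,b]=ab-ba$. We set $\N=\{0,1,2,\ldots\}$ and $\N_+=\N\setminus\{0\}$.

\section{Mirabolic quantum $\mathfrak{sl}_2$}\label{sec:def}

The algebra $U=\uvsl$ has generators $E,F,K^{\pm1}$ and relations
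$$KE=\vv^2EK,\qquad KF=\vv^{-2}FK,\qquad [E,F]=\frac{K-K^{-1}}{\vv-\vv^{-1}}.$$

\begin{defin}[{\cite[Definition~4.1]{R}}]
The algebra $\MU$ is generated by $e$, $f$, an invertible element $k$ and its inverse, and an idempotent $\ell$ commuting with $k$, subject to
\begin{gather}
\label{rel:k} ke=\vv^2ek,\qquad kf=\vv^{-2}fk,\\
\label{rel:ef} [e,f]=h,\qquad\text{where } h:=\frac{k-k^{-1}}{\vv-\vv^{-1}},\\
\label{rel:tri} \ell e\ell=\ell e,\qquad \ell f\ell=f\ell,\\
\label{rel:serre} [2]e\ell e=\vv^{-1}e^2\ell+\vv\ell e^2,\qquad [2]f\ell f=\vv^{-1}\ell f^2+\vv f^2\ell.
\end{gather}
\end{defin}

In any algebra with an idempotent $\ell$, an element $a$ is the sum of its \emph{diagonal} part $(1-\ell)a(1-\ell)+\ell a\ell$, its \emph{upper} part $(1-\ell)a\ell$ and its \emph{lower} part $\ell a(1-\ell)$. These behave like the corresponding parts of a $2\times 2$ matrix. In particular, the diagonal elements are those that commute with $\ell$, and a product of two upper elements, or of two lower elements, is zero.

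\begin{lem}\label{lem:blocks}
Let $A$ be an algebra with an idempotent $\ell$ and an invertible diagonal element $k$. Two elements $e,f\in A$ satisfy \eqref{rel:k}--\eqref{rel:serre} if and only if
$$e=\be+x,\qquad f=\bff+y,$$
where $\be,\bff$ are diagonal, $x$ is upper, $y$ is lower, and
\begin{gather}
\label{blk:k} k\be=\vv^2\be k,\qquad kx=\vv^2xk,\qquad k\bff=\vv^{-2}\bff k,\qquad ky=\vv^{-2}yk,\\
\label{blk:ef} \bff x=x\bff,\qquad \be y=y\be,\qquad [\be,\bff]+[x,y]=h,\\
\label{blk:serre} \be x=\vv^2x\be,\qquad y\bff=\vv^2\bff y.
\end{gather}
\end{lem}

\begin{proof}
Relations \eqref{rel:tri} say that $e$ has no lower part and $f$ has no upper part, so we may assume that $e$ and $f$ have the stated form. Taking parts in \eqref{rel:k} gives \eqref{blk:k}. The upper, lower and diagonal parts of $[e,f]$ are $[x,\bff]$, $[\be,y]$ and $[\be,\bff]+[x,y]$, so \eqref{rel:ef} is equivalent to \eqref{blk:ef}. Finally, $x=e\ell-\ell e$, $y=\ell f-f\ell$ and $x^2=y^2=0$. Hence
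\begin{align*}
e^2\ell-(1+\vv^2)e\ell e+\vv^2\ell e^2&=ex-\vv^2xe=\be x-\vv^2x\be,\\
\ell f^2-(1+\vv^2)f\ell f+\vv^2f^2\ell&=yf-\vv^2fy=y\bff-\vv^2\bff y,
\end{align*}
and \eqref{rel:serre} is equivalent to \eqref{blk:serre}.
\end{proof}

\section{Algebra structure of $\MU$}\label{sec:structure}

\subsection{Matrix units}
From now on $\be,\bff,x,y$ denote the parts of the generators $e,f\in\MU$, and we set
$$z:=\vv ky.$$
The following computation is the heart of the proof.

\begin{lem}\label{lem:key}
In $\MU$ we have $xzx=x$ and $zxz=z$.
\end{lem}

\begin{proof}
Let $c=[\be,\bff]$. Moving $x$ and $y$ past $\be$ and $\bff$ by \eqref{blk:ef} and \eqref{blk:serre}, we get
$$cx=\vv^2xc,\qquad yc=\vv^2cy.$$
Now substitute $c=h-xy+yx$. Since $x^2=y^2=0$, the two equations become
\begin{align*}
(1+\vv^2)\,xyx&=hx-\vv^2xh=\frac{\vv^4-1}{\vv-\vv^{-1}}\,k^{-1}x,\\
(1+\vv^2)\,yxy&=yh-\vv^2hy=\frac{\vv^2-\vv^{-2}}{\vv-\vv^{-1}}\,k^{-1}y,
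\end{align*}
where the last equality in each line follows from \eqref{blk:k}. Thus $xyx=\vv k^{-1}x$ and $yxy=\vv^{-1}k^{-1}y$. Therefore $xzx=\vv^{-1}k\,xyx=x$ and $zxz=\vv^2k^2\,yxy=z$.
\end{proof}

\begin{defin}
Let $B=\C(\vv)\times\C(\vv)\times M_2(\C(\vv))$, and consider its elements
\begin{align*}
\lambda&=\left(0,1,\begin{pmatrix}0&0\\0&1\end{pmatrix}\right),&
\gamma&=\left(1,1,\begin{pmatrix}\vv&0\\0&\vv^{-1}\end{pmatrix}\right),\\
\xi&=\left(0,0,\begin{pmatrix}0&1\\0&0\end{pmatrix}\right),&
\zeta&=\left(0,0,\begin{pmatrix}0&0\\1&0\end{pmatrix}\right).
\end{align*}
\end{defin}

The elements $\lambda,\xi,\zeta$ generate $B$. With respect to the idempotent $\lambda$, the element $\gamma$ is diagonal, $\xi$ is upper and $\zeta$ is lower. Moreover
\begin{equation}\label{eq:B}
\gamma\xi=\vv^2\xi\gamma,\qquad \gamma\zeta=\vv^{-2}\zeta\gamma=\vv^{-1}\zeta,\qquad [\xi,\zeta]=\frac{\gamma-\gamma^{-1}}{\vv-\vv^{-1}}.
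\end{equation}

\begin{lem}\label{lem:beta}
There is an algebra homomorphism $\beta:B\to\MU$ with $\beta(\lambda)=\ell$, $\beta(\xi)=x$ and $\beta(\zeta)=z$.
\end{lem}

\begin{proof}
Since $x$ is upper and $z$ is lower, we have $x^2=z^2=0$. Together with Lemma~\ref{lem:key}, this shows that $xz,x,z,zx$ multiply like the four $2\times2$ matrix units. We also have $(1-\ell)xz(1-\ell)=xz$ and $\ell zx\ell=zx$. Hence $1-\ell-xz$, $\ell-zx$, $xz$ and $zx$ are orthogonal idempotents with sum $1$. We can therefore let $\beta$ send $(1,0,0)$ and $(0,1,0)$ to the first two of them, and the matrix units of $B$ to $xz,x,z,zx$.
\end{proof}

\subsection{The isomorphism}

\begin{theo}\label{thm:iso}
There is an algebra isomorphism
$$\varphi:\MU\longrightarrow B\otimes U=U\times U\times M_2(U)$$
given on the generators by
\begin{align*}
\varphi(\ell)&=\lambda\otimes1,& \varphi(e)&=\gamma\otimes E+\xi\otimes1,\\
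\varphi(k)&=\gamma\otimes K,& \varphi(f)&=1\otimes F+\zeta\otimes K^{-1}.
\end{align*}
\end{theo}

\begin{proof}
\emph{Step 1: $\varphi$ is well defined.} We apply Lemma~\ref{lem:blocks} to $B\otimes U$, with
$$\gamma\otimes E,\qquad \xi\otimes1,\qquad 1\otimes F,\qquad \zeta\otimes K^{-1}$$
in the roles of $\be$, $x$, $\bff$, $y$. The last relation in \eqref{blk:ef} reads
$$\gamma\otimes\frac{K-K^{-1}}{\vv-\vv^{-1}}+\frac{\gamma-\gamma^{-1}}{\vv-\vv^{-1}}\otimes K^{-1}=\frac{\gamma\otimes K-\gamma^{-1}\otimes K^{-1}}{\vv-\vv^{-1}},$$
which is true. Each of the other relations in \eqref{blk:k}--\eqref{blk:serre} says that two pure tensors commute up to a power of $\vv$. It follows at once from \eqref{eq:B}, $KE=\vv^2EK$ and $KF=\vv^{-2}FK$. So $\varphi$ is a homomorphism, and it maps $\be,x,\bff,y$ to the four elements above.

\emph{Step 2: a map in the other direction.} Let $g=\beta(\gamma)$, and set
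$$\tilde K=g^{-1}k,\qquad \tilde E=g^{-1}\be,\qquad \tilde F=\bff.$$
By \eqref{blk:k}--\eqref{blk:serre} and \eqref{eq:B}, each of the three diagonal elements $t=k,\be,g$ satisfies
$$tx=\vv^2xt,\qquad tz=\vv^{-2}zt,$$
while the diagonal element $\bff$ commutes with $x$ and with $z=\vv ky$. Hence $\tilde K,\tilde E,\tilde F$ commute with $\ell,x,z$, and so with all of $\beta(B)$. In particular $g$ commutes with $k,\be,\bff$, and \eqref{blk:k} gives
$$\tilde K\tilde E=\vv^2\tilde E\tilde K,\qquad \tilde K\tilde F=\vv^{-2}\tilde F\tilde K.$$
Next, by \eqref{eq:B} we have $gz=\vv^{-1}z$, so $y=\vv^{-1}k^{-1}z=k^{-1}gz=\tilde K^{-1}z$. Therefore
$$[x,y]=[x,z]\,\tilde K^{-1}=\frac{g-g^{-1}}{\vv-\vv^{-1}}\,\tilde K^{-1},$$
and \eqref{blk:ef} gives
$$[\tilde E,\tilde F]=g^{-1}\bigl(h-[x,y]\bigr)=g^{-1}\,\frac{g\tilde K-g^{-1}\tilde K^{-1}-(g-g^{-1})\tilde K^{-1}}{\vv-\vv^{-1}}=\frac{\tilde K-\tilde K^{-1}}{\vv-\vv^{-1}}.$$
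Thus $\tilde E,\tilde F,\tilde K$ satisfy the relations of $U$ and commute with $\beta(B)$. We obtain a homomorphism $\psi:B\otimes U\to\MU$ that restricts to $\beta$ on $B\otimes 1$ and sends $1\otimes E$, $1\otimes F$, $1\otimes K$ to $\tilde E$, $\tilde F$, $\tilde K$.

\emph{Step 3: the two maps are inverse.} We have $\varphi(z)=\vv\gamma\zeta\otimes1=\zeta\otimes1$. Since $\lambda,\xi,\zeta$ generate $B$, it follows that $\varphi\beta(b)=b\otimes1$ for all $b\in B$. In particular $\varphi(g)=\gamma\otimes1$, so $\varphi$ sends $\tilde E,\tilde F,\tilde K$ to $1\otimes E$, $1\otimes F$, $1\otimes K$. Hence $\varphi\psi$ is the identity. On the other hand, $\psi$ is surjective, because its image contains
$$\ell,\qquad k^{\pm1}=(g\tilde K)^{\pm1},\qquad e=g\tilde E+x,\qquad f=\tilde F+\tilde K^{-1}z.$$
So $\psi$ is bijective, with inverse $\varphi$.
\end{proof}

\section{Representations of $\MU$}\label{sec:reps}

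The algebra $B$ has three simple modules $S_0$, $S_1$ and $S_{01}$, one for each of its factors in order. The first two are one dimensional, and the third has the standard basis of column vectors, which we call $w_0,w_1$. For a $U$-module $V$ and $\sigma\in\{0,1,01\}$, we regard $S_\sigma\otimes V$ as an $\MU$-module through $\varphi$.

\begin{prop}\label{prop:equiv}
The functor
$$(V_0,V_1,V_{01})\longmapsto (S_0\otimes V_0)\oplus(S_1\otimes V_1)\oplus(S_{01}\otimes V_{01})$$
is an equivalence from the category of triples of $U$-modules to the category of $\MU$-modules. Finite dimensional modules correspond to triples of finite dimensional modules.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:iso}, an $\MU$-module is the same as a triple of modules over $U$, $U$ and $M_2(U)$. The functor $V\mapsto S_{01}\otimes V$ is the usual equivalence between $U$-modules and $M_2(U)$-modules, and it doubles dimensions.
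\end{proof}

We now quote the only external result that we need.

\begin{theo}[{\cite[2.3, 2.6 and 2.9]{J}}]\label{thm:U}
Every finite dimensional $U$-module is a direct sum of simple modules. Up to isomorphism, the finite dimensional simple $U$-modules are the pairwise non-isomorphic modules $L^\pm(n)$, $n\in\N$, where $L^\pm(n)$ has a basis $u_0,\ldots,u_n$ with
$$Ku_i=\pm\vv^{n-2i}u_i,\qquad Fu_i=u_{i+1},\qquad Eu_i=\pm[i][n+1-i]u_{i-1},$$
and $u_{-1}=u_{n+1}=0$.
\end{theo}

\subsection{Simple modules}

\begin{defin}
We set
\begin{align*}
L^\pm(n,0)&=S_0\otimes L^\pm(n),\qquad L^\pm(n,1)=S_1\otimes L^\pm(n)&&\text{for }n\in\N,\\
L^\pm(n,01)&=S_{01}\otimes L^\pm(n-1)&&\text{for }n\in\N_+.
\end{align*}
\end{defin}

These are the modules with the same names in \cite{R}. For the first two families this is clear, since $e,f,k$ act on $L^\pm(n,\epsilon)$ as $E,F,K$, and $\ell$ acts as the scalar $\epsilon\in\{0,1\}$. The third family is defined in \cite[Proposition~5.4]{R} by the formulas that follow.

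\begin{prop}\label{prop:formulas}
The module $L^\pm(n,01)$ has the basis
\begin{align*}
m_{i,0}&=w_0\otimes u_i&&(0\leq i\leq n-1),\\
m_{i,1}&=\pm\vv^{i-n}[i]\,w_1\otimes u_{i-1}&&(1\leq i\leq n).
\end{align*}
Reading $m_{i,\epsilon}$ as zero outside these ranges, we have
\begin{align*}
k\,m_{i,\epsilon}&=\pm\vv^{n-2i}m_{i,\epsilon},& \ell\,m_{i,\epsilon}&=\epsilon\,m_{i,\epsilon},\\
f\,m_{i,0}&=m_{i+1,0}+\frac{\vv^i}{[i+1]}m_{i+1,1},& f\,m_{i,1}&=\frac{\vv^{-1}[i]}{[i+1]}m_{i+1,1},\\
e\,m_{i,0}&=\pm\vv[i][n-i]m_{i-1,0},& e\,m_{i,1}&=\pm[i][n+1-i]m_{i-1,1}\pm\vv^{i-n}[i]m_{i-1,0}.
\end{align*}
\end{prop}

\begin{proof}
By the definition of $\varphi$, the element $\ell$ acts on $w_\epsilon\otimes u$ as $\epsilon$, and
\begin{align*}
k(w_0\otimes u)&=\vv w_0\otimes Ku,& k(w_1\otimes u)&=\vv^{-1}w_1\otimes Ku,\\
f(w_0\otimes u)&=w_0\otimes Fu+w_1\otimes K^{-1}u,& f(w_1\otimes u)&=w_1\otimes Fu,\\
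e(w_0\otimes u)&=\vv w_0\otimes Eu,& e(w_1\otimes u)&=\vv^{-1}w_1\otimes Eu+w_0\otimes u.
\end{align*}
Now substitute the formulas of Theorem~\ref{thm:U} for $L^\pm(n-1)$, namely $Ku_i=\pm\vv^{n-1-2i}u_i$, $Fu_i=u_{i+1}$ and $Eu_i=\pm[i][n-i]u_{i-1}$.
\end{proof}

\begin{theo}[{\cite[Theorem~5.8]{R}}]\label{thm:classification}
The modules $L^\pm(n,0)$ and $L^\pm(n,1)$ for $n\in\N$, and $L^\pm(n,01)$ for $n\in\N_+$, are simple and pairwise non-isomorphic. Every finite dimensional simple $\MU$-module is isomorphic to one of them.
\end{theo}

\begin{proof}
A triple of $U$-modules is simple exactly when one entry is simple and the other two are zero. Two triples are isomorphic exactly when their corresponding entries are. So the claim follows from Proposition~\ref{prop:equiv} and Theorem~\ref{thm:U}.
\end{proof}

\subsection{Semisimplicity}

\begin{theo}[{\cite[Theorem~5.13]{R}}]\label{thm:semisimple}
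All finite dimensional $\MU$-modules are semisimple.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:equiv}, such a module has the form $\bigoplus_\sigma S_\sigma\otimes V_\sigma$ with each $V_\sigma$ finite dimensional. By Theorem~\ref{thm:U}, each $V_\sigma$ is a direct sum of modules $L^\pm(n)$. By Theorem~\ref{thm:classification}, each $S_\sigma\otimes L^\pm(n)$ is simple.
\end{proof}

\begin{rem}
Up to and including Proposition~\ref{prop:equiv}, we divided only by $\vv$, $\vv-\vv^{-1}$ and $1+\vv^2$. Hence Theorem~\ref{thm:iso} and Proposition~\ref{prop:equiv} hold for the algebras with the same presentations over any field, with $\vv$ any nonzero scalar such that $\vv^4\neq1$. Proposition~\ref{prop:equiv} also applies to modules of arbitrary dimension. The introduction of \cite{R} asks about representations at roots of unity and about infinite dimensional representations. For $\vv^4\neq 1$, both are thus reduced to the representation theory of $\uvsl$.
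\end{rem}

\end{document}
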